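\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sigSI}{\sigma_{\rm SI}}
\newcommand{\gzp}{g_{Z'}}
\newcommand{\mzp}{M_{Z'}}
\newcommand{\mchi}{M_\chi}
\newcommand{\G}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Light dark matter and an arbitrary vector dark force at colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collider limits on the direct detection cross section of light dark matter are usually derived for one $Z'$ with chosen couplings, and they weaken as the dark coupling $g_D$ grows. We derive limits for a general sector coupled to the quark vector current, with any number of mediators, any widths and decay modes, and any $g_D$. The only parameter left is the momentum $M$ at which the dark matter--quark amplitude falls to half its static value. For a single $Z'$ this is its mass. For $\mchi\ll M$ we find $\sigSI\le108\,\mu^2\G/M^4$, where $\mu$ is the reduced mass and $\G$ is a geometric mean of the narrow-width monojet limit, capped by unitarity. The constant is optimal under our hypotheses. Unitarity also turns dijet searches into limits on $\sigSI$ that stay finite for every $g_D$. At fixed coupling ratio, the condition for dijets to be stronger than monojets does not depend on the line shape.
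\end{abstract}

\section{Introduction}

Direct detection experiments lose sensitivity when dark matter (DM) is lighter than a few GeV, because the nuclear recoils become too soft. Production at a hadron collider has no such threshold. A search for a jet with missing transverse energy (MET) can therefore limit the spin-independent cross section $\sigSI$ where direct detection is weakest \cite{EFT}.

The translation depends on the mediator. An, Ji and Wang \cite{AJW} studied a leptophobic $Z'$ with couplings $\gzp$ to quarks and $g_D$ to DM. For $g_D=\gzp$ they found dijet resonance searches to be stronger than monojet searches between 250 GeV and 4 TeV. They also found that the dijet limit on $\sigSI$ weakens at least as fast as $g_D^2$, so that a theoretical ceiling on $g_D$ has to be supplied.

Later work has reduced this model dependence. Frandsen et al.\ \cite{Frandsen} traded $g_D$ for the width of a single narrow mediator, which must then be bounded separately. Refs.~\cite{scans} scan or rescale the couplings of one mediator, and the LHC experiments quote $\sigSI$ for benchmark couplings \cite{CMSreview}. Racco, Wulzer and Zwirner \cite{RWZ} avoid choosing a mediator by keeping only events below a cutoff, which gives no limit once the cutoff is below the threshold of the search. Shoemaker and Vecchi \cite{SV} bound the contact interaction by unitarity. None of these determines how far broad, overlapping or strongly coupled mediators can hide a given $\sigSI$ from the LHC.

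The goal of this paper is to answer that question for forces coupled to the quark current. Colliders measure the modulus of an amplitude at timelike momenta, and direct detection measures the same analytic function at zero momentum. The tool that connects them is the method of Meiman and Okubo, familiar from hadronic form factors \cite{MO}. We combine it with a spectral description of hidden-sector production, as in Ref.~\cite{CMM}. To our knowledge the resulting limits, Eqs.~(\ref{main}), (\ref{ratio}), (\ref{shadow}) and (\ref{angular}), are new. They remove the assumptions on couplings, widths and the number of mediators. For one narrow $Z'$ with given couplings, the dedicated limits remain numerically stronger.

Sec.~\ref{sec:model} defines the class of models. Sec.~\ref{sec:mono} gives the monojet limit and Sec.~\ref{sec:dijet} the dijet limits. The dispersive inequality and its optimality are proved in Appendix~\ref{app:A}. The least constrained spectrum is found in Appendix~\ref{app:B}.

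\section{Vector dark force, direct detection, and searches at colliders}
\label{sec:model}

We take
\begin{equation}
\mathcal L=J^\mu O_\mu,\qquad J^\mu=\sum_q\bar q\gamma^\mu q,
\end{equation}
where $O_\mu$ is any Hermitian vector operator of a hidden sector that contains a Dirac DM particle $\chi$. The model of Ref.~\cite{AJW} is $O_\mu=\gzp Z'_\mu$.

With $s=(p'-p)^2$, the DM--quark amplitude is fixed by
\begin{equation}
\langle\chi(p')|O^\mu|\chi(p)\rangle=\bar u(p')\Big[F(s)\gamma^\mu+F_2(s)\frac{i\sigma^{\mu\nu}(p'-p)_\nu}{2\mchi}+\dots\Big]u(p).
\end{equation}
The dots are parity-odd terms and terms that vanish when contracted with $J_\mu$. The four-quark amplitude is the transverse two-point function $\Pi(s)$ of $O_\mu$. Both include all hidden interactions and quark loops. For a $Z'$ at tree level, $F=\gzp g_D/(\mzp^2-s)$ and $\Pi=\gzp^2/(\mzp^2-s)$. The DM--nucleon cross section is
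\begin{equation}\label{sigma}
\sigSI=\frac{9\mu^2}{\pi}F(0)^2,\qquad \mu=\frac{M_N\mchi}{M_N+\mchi}.
\end{equation}

We make three assumptions.
\begin{enumerate}
\item[(a)] Each external quark line is attached to the hidden sector once. This drops higher orders in the quark coupling, as does the usual treatment with a resummed width. Nothing is expanded in the dark couplings. The five light flavors are massless, so there are $N=15$ quark species, and their pair production is taken at lowest order in $\alpha_s$.
\item[(b)] $F$ is analytic in the plane cut along $s\ge s_0=4\mchi^2$, real below $s_0$, and bounded by a power at infinity and at threshold. This excludes mediators lighter than $2\mchi$ and loosely bound composite DM. It neglects the light-hadron cut below $s_0$, whose relative discontinuity is of order $Ns_0\Pi(0)/12\pi$ or less.
\item[(c)] $\Pi(-Q^2)=\int_0^\infty ds\,\rho(s)/(s+Q^2)$, with $\rho={\rm Im}\,\Pi/\pi\ge0$.
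\end{enumerate}

Any limit on $\sigSI$ must refer to the range of the force, since a long-range force scatters strongly with tiny couplings. A Lagrangian mass is a poor measure of the range when the width is large. We therefore let $M$ be any momentum such that
\begin{equation}\label{range}
|F(-M^2)|\ge\tfrac12|F(0)| .
\end{equation}
For a $Z'$ at tree level, equality holds at $M=\mzp$. For several $Z'$ bosons whose products $\gzp g_D$ have the same sign, $M$ can be the lightest mass.

The spectral density $\rho$ is a sum over final states. Let $\rho_\chi$ and $\rho_q$ be the contributions of $\chi\bar\chi$ and of light quarks. Put $\tau=s/s_0$ and $\beta=\sqrt{1-1/\tau}$. Two-body phase space gives
\begin{equation}\label{densities}
\rho_q=\frac{Ns|\Pi|^2}{12\pi^2},\qquad
\rho_\chi\ge\frac{s\beta}{12\pi^2}\Big(|G_M|^2+\frac{|G_E|^2}{2\tau}\Big),
\end{equation}
where $G_M=F+F_2$ and $G_E=F+\tau F_2$. Parity-odd terms can only add to $\rho_\chi$. Since $(\tau-1)F=\tau G_M-G_E$, the Cauchy--Schwarz inequality eliminates $F_2$:
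\begin{equation}\label{rhochi}
\rho_\chi\ge\frac{s\kappa|F|^2}{12\pi^2},\qquad
\kappa=\beta\,\frac{(\tau-1)^2}{\tau(\tau+2)}=\frac{(s-s_0)^{5/2}}{s^{3/2}(s+2s_0)} .
\end{equation}
For a narrow $Z'$, $\rho_\chi=\gzp^2{\rm Br}(\chi\bar\chi)\,\delta(s-\mzp^2)$, and similarly for $\rho_q$.

All other final states, including top pairs, contribute positively. Hence $\rho_q+\rho_\chi\le\rho\le|\Pi|/\pi$, which by Eq.~(\ref{densities}) means
\begin{equation}\label{unitarity}
(\rho_q+\rho_\chi)^2\le\frac{12\rho_q}{Ns}.
\end{equation}
Maximizing $\rho_\chi$ over $\rho_q$ gives the partial-wave bound
\begin{equation}\label{cap}
\rho_\chi\le\frac{3}{Ns}.
\end{equation}

\section{Monojet + MET searches}
\label{sec:mono}

The selection cuts see only the total momentum of the DM pair. Integrating over the relative momentum leaves $\rho_\chi(s)$ times the polarization sum of a vector of mass $\sqrt s$. The expected signal is therefore $\int ds\,n(s)\rho_\chi(s)$, where $n(s)$ is the yield of a zero-width invisible $Z'$ of that mass with unit quark coupling. QCD radiation and detector effects are contained in $n(s)$. Other invisible states only increase the signal.

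A signal region that excludes more than $S$ events thus gives
\begin{equation}\label{mono}
\int ds\,\frac{\rho_\chi(s)}{x(s)}\le1,\qquad x(s)=\frac{S}{n(s)} .
\end{equation}
The curve $x(s)$ is the usual narrow-width limit on $\gzp^2{\rm Br(inv)}$. It is bounded below by a positive constant, and it is infinite beyond the kinematic reach of the collider.

For one narrow $Z'$ and light DM we have $g_D^2=12\pi\,{\rm Br(inv)}\,\Gamma/\mzp$, and so \cite{Frandsen}
\begin{equation}\label{narrow}
\sigSI\le\frac{108\,\mu^2}{\mzp^4}\,\frac{\Gamma}{\mzp}\,x(\mzp^2).
\end{equation}
This weakens as $\Gamma$ grows, until the approximation behind it fails.

\subsection{Constraint for the spin-independent case}

Define a normalized average over the cut,
\begin{equation}\label{omega}
\av f=\int_{s_0}^\infty ds\,\omega(s)f(s),\qquad
\omega(s)=\frac{R}{\pi\sqrt{s-s_0}\,(s+M^2)},\qquad R=\sqrt{M^2+s_0}.
\end{equation}
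For $\mchi\to0$ this is the uniform average of $f(M^2\tan^2\theta)$ over $0<\theta<\pi/2$. Write $\rho_\chi=\omega h$. Appendix~\ref{app:A} shows that assumption (b) and Eq.~(\ref{rhochi}) imply
\begin{equation}\label{spacelike}
F(-M^2)^2\le\frac{3\pi K}{M^4}\,e^{\av{\ln h}},\qquad
K=\frac{M^4(R+2\mchi)(R+2\sqrt3\,\mchi)^2}{R^7}.
\end{equation}
The factor $K$ tends to one for $\mchi\ll M$. With Eqs.~(\ref{sigma}) and (\ref{range}),
\begin{equation}\label{master}
\sigSI\le\frac{108\,\mu^2K}{M^4}\,e^{\av{\ln h}} .
\end{equation}

In terms of $h$, the constraints (\ref{mono}) and (\ref{cap}) read
\begin{equation}\label{constraints}
\av{h/x}\le1,\qquad h\le X\equiv\frac{3}{Ns\,\omega}.
\end{equation}
Appendix~\ref{app:B} shows that $\av{\ln h}$ is largest for
\begin{equation}\label{hstar}
h_*=\min(\lambda x,X),\qquad \av{h_*/x}=1,
\end{equation}
where the second equation fixes the constant $\lambda$. If $\av{X/x}\le1$, we set $\lambda=\infty$ and $h_*=X$. This gives our main result,
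\begin{equation}\label{main}
\boxed{\ \sigSI\le\frac{108\,\mu^2K}{M^4}\,\G[x],\qquad \G[x]=e^{\av{\ln h_*}}\ }
\end{equation}
It holds for every sector satisfying (a)--(c).

Dropping either constraint in Eq.~(\ref{constraints}) gives
\begin{equation}\label{simple}
\G[x]\le e^{\av{\ln x}},\qquad \G[x]\le e^{\av{\ln X}}\le\frac{12\pi}{N}.
\end{equation}
If $x$ is a power of $s$ and $\mchi\to0$, then $e^{\av{\ln x}}=x(M^2)$. The first inequality then turns Eq.~(\ref{main}) into Eq.~(\ref{narrow}) with $\Gamma=\mzp$, or $g_D^2\simeq12\pi$. For such a curve, no interference between mediators, additional decay mode or strong dark dynamics can weaken the limit beyond that value. For a real search, the curve has to be averaged over all masses, with unitarity supplying the part beyond the collider's reach.

Eq.~(\ref{main}) is optimal for light DM. Appendix~\ref{app:A} constructs amplitudes that satisfy (b) and Eqs.~(\ref{range}), (\ref{mono}) and (\ref{cap}), and that saturate it as $\mchi/M\to0$. A stronger limit needs more information than these conditions. We do not claim that a Lagrangian realizes the extremal amplitudes.

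To illustrate the size of the limit we use two CMS results for $g_D=1$ \cite{CMSmono}. Couplings down to $\gzp=0.018$ are excluded at low mass, which we take to be $E_0=100$ GeV. The coupling $\gzp=0.25$, for which ${\rm Br(inv)}=0.47$, is excluded up to $E_1=1.95$ TeV. We interpolate between them with
\begin{equation}\label{curve}
x=0.029\,\Big(\frac{\max(\sqrt s,E_0)}{E_1}\Big)^{3/2}\quad(\sqrt s<E_1),
\end{equation}
and set $x=\infty$ above $E_1$. Then $\G$ has the closed form (\ref{closed}), evaluated in Table~\ref{tab}.

The entries are estimates. CMS fits several bins, which we treat as one counting experiment, and we do not distinguish vector from axial-vector mediators. An experimental limit follows from inserting $x(s)$ for a single signal region in Eq.~(\ref{main}).

\begin{table}[h]
\centering\small
\begin{tabular}{l|cccccc}
$M$ (TeV)&0.1&0.25&0.5&1&2&4\\\hline
$\G[x]$&0.0010&0.0031&0.0099&0.041&0.18&0.57\\
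$K$&1.48&1.19&1.09&1.05&1.02&1.01\\
$\sigSI$ ($10^{-39}\,{\rm cm}^2$)&390&24&4.5&1.1&0.29&0.059
\end{tabular}
\caption{The coupling-independent limit (\ref{main}) for the curve (\ref{curve}) and $\mchi=5$ GeV. The averages are evaluated at $\mchi=0$. Unitarity alone gives $\G\le2.5$.}
\label{tab}
\end{table}

\subsection{Constraint for the spin-dependent case}

Let $J^\mu$ be the axial current and $F$ the coefficient of $\gamma^\mu\gamma_5$. The other form factors produce the pair in different partial waves, so $\rho_\chi\ge s\beta^3|F|^2/12\pi^2$. Since $\beta^3\ge\kappa$, Eq.~(\ref{rhochi}) still holds. The spin-zero part of $O_\mu$ only adds to the signal. With $\sigma_{\rm SD}=3\mu^2(\Delta\Sigma)^2F(0)^2/\pi$, where $\Delta\Sigma$ is the singlet axial charge of the nucleon, we obtain
\begin{equation}
\sigma_{\rm SD}\le\frac{36\,(\Delta\Sigma)^2\mu^2K}{M^4}\,\G[x].
\end{equation}

\section{Constraints from dijet searches}
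\label{sec:dijet}

A search for $q\bar q$ annihilation into jets factorizes in the same way:
\begin{equation}\label{dijet}
\int ds\,\frac{\rho_q(s)}{y(s)}\le1,
\end{equation}
where $y(s)$ is its narrow-width limit on $\gzp^2{\rm Br}(q\bar q)$.

Two conditions are needed for Eq.~(\ref{dijet}). First, the background must be predicted independently of the signal region, because a smooth fit could absorb a continuum. Second, interference with gluon exchange must be negligible. At lowest order it vanishes by color for $b$-tagged dijets from light initial quarks. For untagged dijets, dropping it is an approximation, also made in Ref.~\cite{CMS26}.

\subsection{Dijet search at fixed $g_D/\gzp$}

Suppose that $F=r\Pi$ and $F_2=0$. This holds for one $Z'$ with a pointlike DM coupling $g_D=r\gzp$, whatever its self-energy. It also holds for any number of $Z'$ bosons with a common ratio $r$. Then $\rho_\chi\le r^2\rho_q/N$, with equality for $s\gg s_0$. Eq.~(\ref{dijet}) implies Eq.~(\ref{mono}) with $x$ replaced by $r^2y/N$, so
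\begin{equation}\label{ratio}
\sigSI\le\frac{108\,\mu^2K}{M^4}\,\G\big[r^2y/N\big].
\end{equation}

For $s\gg s_0$ the two searches now measure the same function $|\Pi(s)|^2$. Each interval $ds$ contributes more to the left side of Eq.~(\ref{dijet}) than to that of Eq.~(\ref{mono}) exactly when
\begin{equation}
r^2y(s)<N\,x(s).
\end{equation}
This is the criterion that decides the comparison for a narrow resonance in Ref.~\cite{AJW}. For searches obeying Eq.~(\ref{dijet}), it holds for any width, any additional decay modes and any number of mediators.

\subsection{Arbitrary $g_D$}

The limit (\ref{ratio}) reduces to the unitarity bound as $r\to\infty$. Dijets nevertheless keep their constraining power. By Eq.~(\ref{unitarity}), absorption into DM forces elastic quark scattering, with
\begin{equation}
\rho_\chi^2\le\frac{12\rho_q}{Ns}=4X\omega\,\rho_q .
\end{equation}
The function $\tilde h=h^2/X$ therefore obeys $\av{\tilde h/4y}\le1$. It also obeys $\tilde h\le X$, because $h\le X$. These are the constraints (\ref{constraints}) with $x=4y$, so $\av{\ln\tilde h}\le\ln\G[4y]$.

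Now insert $2\av{\ln h}=\av{\ln\tilde h}+\av{\ln X}$ in Eq.~(\ref{master}) and use Eq.~(\ref{simple}). This gives
\begin{equation}\label{shadow}
\sigSI\le\frac{108\,\mu^2K}{M^4}\sqrt{\frac{12\pi}{N}\,\G[4y]}\ .
\end{equation}
No relation between $F$ and $\Pi$ has been assumed. This dijet limit is independent of $g_D$, and it does not require the DM to be seen at the collider.

\subsection{Dijet angular distribution}

Quark--quark scattering probes $\Pi$ at spacelike momenta. Write $\Pi_t=\Pi(\hat t)$ and $\Pi_u=\Pi(\hat u)$. For distinct quarks, the hidden sector adds $2(\hat s^2+\hat u^2)\Pi_t^2$ to the averaged squared amplitude. For identical quarks it adds
\begin{equation}
2(\hat s^2+\hat u^2)\Pi_t^2+2(\hat s^2+\hat t^2)\Pi_u^2+\frac43\hat s^2\Pi_t\Pi_u
+\frac{16}{9}g_s^2\hat s^2\Big(\frac{\Pi_t}{|\hat u|}+\frac{\Pi_u}{|\hat t|}\Big).
\end{equation}
Both expressions increase with $\Pi_t$ and $\Pi_u$. By (c), $\Pi(-Q^2)$ is positive and decreasing.

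In a signal region with $|\hat t|,|\hat u|\le Q_j^2$, the quark--quark excess is thus at least that of the contact term $-\frac12\Pi(-Q_j^2)J^\mu J_\mu$. If antiquarks in the initial state are neglected, a counting limit $\Lambda$ on the operator $-(2\pi/\Lambda^2)J^\mu J_\mu$ gives
\begin{equation}
\Pi(-Q_j^2)\le c\equiv\frac{4\pi}{\Lambda^2}.
\end{equation}
Since $\rho\ge\rho_\chi$, this implies Eq.~(\ref{mono}) with the curve $x'=c(s+Q_j^2)$. Using Eqs.~(\ref{simple}) and (\ref{logs}), we find a second limit that is independent of $g_D$:
\begin{equation}\label{angular}
\sigSI\le\frac{108\,\mu^2K}{M^4}\;c\,\Big(R+\sqrt{Q_j^2+s_0}\Big)^2
\ \simeq\ \frac{432\pi\mu^2}{\Lambda^2}\,\frac{(M+Q_j)^2}{M^4}.
\end{equation}
We do not claim that the dijet limits are optimal.

Two searches with curves $x$ and $x'$ can be combined. Eq.~(\ref{main}) holds with $1/x$ replaced by $w/x+(1-w)/x'$, for any $0\le w\le1$. Appendix~\ref{app:B} shows that the second search lowers the maximum of $\av{\ln h}$ if and only if
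\begin{equation}\label{criterion}
\av{h_*/x'}>1,
\end{equation}
where $h_*$ is the spectrum (\ref{hstar}) of the first.

As an estimate, take the CMS limit $\Lambda>22.4$ TeV \cite{CMS18} and a typical momentum transfer $Q_j=4$ TeV. This treats a shape fit as a counting limit and replaces the largest momentum transfer by a typical one. Then $c(M+Q_j)^2$ rises from $0.42$ to $1.6$ across Table~\ref{tab}, above the monojet values of $\G$. With these inputs, the ordering of the two channels found in Ref.~\cite{AJW} for $g_D=\gzp$ is reversed when $g_D$ is left free.

The two channels are still complementary. For the curve (\ref{curve}), the region above $E_1$ alone contributes $3\ln(1+Q_j^2/E_1^2)/(NcQ_j^2)$ to Eq.~(\ref{criterion}). This exceeds one for $\Lambda>25$ TeV. Any contact limit above that value strengthens the monojet limit at every $M$, which makes the larger data set of Ref.~\cite{CMS26} directly relevant.

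\section{Conclusion}

We have extended the collider limits on the DM--nucleon cross section from one $Z'$ with chosen couplings to a general force coupled to the quark current. The monojet limit, Eq.~(\ref{main}), needs only the narrow-width curve of the search and the range of the force. It is optimal for light DM, given analyticity and the partial-wave bound.

Dijet searches constrain the same class of models. At fixed coupling ratio, their advantage over monojets does not depend on the line shape. For unrestricted $g_D$ they still give the limits (\ref{shadow}) and (\ref{angular}), so no theoretical ceiling on the dark coupling is needed. Colored $t$-channel mediators and mediators lighter than $2\mchi$ are outside our assumptions. Our numbers are estimates from published benchmarks, and precise values require the curves $x(s)$ and $y(s)$ of individual signal regions.

\appendix

\section{Amplitude with arbitrary width}
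\label{app:A}

The variable $k=\sqrt{s-s_0}$ maps the cut plane to the upper half plane and sends $s=-M^2$ to $k=iR$. We use two standard facts \cite{Duren}.
\begin{itemize}
\item If $f$ is bounded and analytic in the upper half plane, then $\ln|f(iR)|$ is at most the Poisson average $\int dk\,R\ln|f(k)|/[\pi(k^2+R^2)]$.
\item Equality holds for outer functions, which include $k+ib$ with $b\ge0$ and their powers.
\end{itemize}
For even functions of $k$, the Poisson average is the average (\ref{omega}). Applying the second fact to $|k+ib|^2=s+a$, with $b^2=s_0+a$, gives
\begin{equation}\label{logs}
\av{\ln(s+a)}=2\ln\big(R+\sqrt{s_0+a}\big),\qquad a\ge-s_0 .
\end{equation}
It follows that
\begin{equation}\label{means}
e^{\av{\ln\omega}}=\frac{1}{4\pi R^2},\qquad
e^{\av{\ln s\kappa}}=\frac{R^5}{(R+2\mchi)(R+2\sqrt3\mchi)^2},\qquad
e^{\av{\ln X}}=\frac{12\pi R^2}{N(R+2\mchi)^2}.
\end{equation}

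By (b), the function $Fk^n/(k+i)^{2n}$ is bounded for some $n$. Also by (b), $|F|$ is the same on both sides of the cut. The two facts therefore give
\begin{equation}
\ln F(-M^2)^2\le\av{\ln|F|^2}.
\end{equation}
Eq.~(\ref{rhochi}) states that $|F|^2\le12\pi^2\omega h/(s\kappa)$. Inserting this and using Eq.~(\ref{means}) proves Eq.~(\ref{spacelike}).

To prove optimality, keep only the form factor $F$. Then $\rho_\chi=s\kappa_D|F|^2/12\pi^2$, with $\kappa_D=\beta(1+1/2\tau)$ and $\beta\le\kappa_D\le1$. Define the outer function
\begin{equation}
F_*(s)=\exp\Big[\frac{z}{2\pi}\int_{s_0}^\infty\frac{ds'\,\ln W(s')}{\sqrt{s'-s_0}\,(s'-s)}\Big],
\qquad z=\sqrt{s_0-s},\qquad W=\frac{12\pi^2\omega h_*}{s\kappa_D}.
\end{equation}
On the cut $|F_*|^2=W$, so $h=h_*$ and both constraints (\ref{constraints}) hold. Since $W\le36\pi^2/(Ns^2\beta)$, the function $F_*$ is bounded by powers and satisfies (b). By Eq.~(\ref{logs}),
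\begin{equation}
F_*(-M^2)^2=\frac{3\pi K_D\,\G[x]}{M^4},\qquad
K_D=\frac{M^4(R+2\mchi)}{R^3(R+\sqrt6\,\mchi)^2}.
\end{equation}

It remains to impose Eq.~(\ref{range}) with equality. Let $x_0>0$ be a lower bound on $x$. Since $\lambda\ge1$, we have $\omega h_*\ge\min(x_0\omega,3/Ns)$. Put $s=s_0u$ and take $2\mchi\le M$. Then $W\ge\varphi(u)/(M\mchi^3)$, where
\begin{equation}
\varphi(u)=\frac{3\pi^2}{2u}\min\Big(\frac{x_0}{\pi(u+1)\sqrt{u-1}},\ \frac{3}{Nu}\Big).
\end{equation}
Now $\ln F_*(0)^2$ is the average of $\ln W$ with the weight $du/(\pi u\sqrt{u-1})$, against which $\ln\varphi$ is integrable. Hence $F_*(0)\to\infty$ as $\mchi\to0$, while $F_*(-M^2)$ stays bounded by Eq.~(\ref{simple}). For small $\mchi$ we thus have $F_*(0)>2F_*(-M^2)$.

Finally set
\begin{equation}
F=F_*\,\frac{z-z_0}{z+z_0},\qquad 0\le z_0\le2\mchi .
\end{equation}
The new factor has unit modulus on the cut, so $h$ is unchanged. As $z_0$ goes from $0$ to $2\mchi$, the ratio $F(0)/F(-M^2)$ varies continuously from above $2$ to $0$. Choose $z_0$ so that the ratio equals $2$. Then $\sigSI$ is at least
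\begin{equation}
\frac{K_D}{K}\Big(\frac{R-2\mchi}{R+2\mchi}\Big)^2
\end{equation}
times the right side of Eq.~(\ref{main}). This factor tends to one as $\mchi/M\to0$.

\section{Constraints on the spectrum}
\label{app:B}

The maximization is a standard water-filling problem. The function $\av{\min(\lambda,X/x)}$ is continuous and nondecreasing in $\lambda$, is at most $\lambda$, and tends to $\av{X/x}$. So if $\av{X/x}>1$, Eq.~(\ref{hstar}) has a solution $\lambda\ge1$.

Let $h$ obey Eq.~(\ref{constraints}), and put $\phi(t)=t-1-\ln t\ge0$. Then
\begin{equation}
\ln\frac{h}{h_*}=\frac{h-h_*}{h_*}-\phi\Big(\frac h{h_*}\Big)
\le\frac{h-h_*}{\lambda x}-\phi\Big(\frac h{h_*}\Big).
\end{equation}
The last step is an equality where $h_*=\lambda x$. Where $h_*=X<\lambda x$, it holds because $h-h_*\le0$. The first term on the right has a nonpositive average, and it is zero if $\lambda=\infty$. Therefore
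\begin{equation}\label{stability}
\av{\ln h}\le\av{\ln h_*}-\av{\phi(h/h_*)},
\end{equation}
which proves that $h_*$ is the maximum.

Now add a second constraint $\av{h/x'}\le1$. If $h_*$ obeys it, the maximum is unchanged. Conversely, suppose that the supremum is unchanged. By Eq.~(\ref{stability}) there are allowed spectra $h_n$ with $\av{\phi(h_n/h_*)}\to0$, so a subsequence converges to $h_*$ almost everywhere. Fatou's lemma then gives $\av{h_*/x'}\le1$. This proves the criterion (\ref{criterion}).

For the curve (\ref{curve}) and $\mchi=0$, put $E=\sqrt s$. Then $X=(3\pi/N)(E/M+M/E)$, and the region $E<E_1$ has weight $p=(2/\pi)\arctan(E_1/M)$. For the masses in Table~\ref{tab}, $x/p<X$ in this region. Hence $h_*=x/p$ below $E_1$ and $h_*=X$ above it. Integration gives
\begin{align}\label{closed}
\ln\G={}&p\ln\frac{0.029}{p}-\frac3\pi\Big[{\rm Ti}_2\Big(\frac{E_1}{M}\Big)-{\rm Ti}_2\Big(\frac{E_0}{M}\Big)\Big]\nonumber\\
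&+(1-p)\ln\frac{12\pi}{N}+\frac{{\rm Cl}_2\big(2\pi(1-p)\big)}{2\pi},
\end{align}
where ${\rm Ti}_2(v)=\int_0^v dt\,\arctan(t)/t$ and ${\rm Cl}_2(v)=-\int_0^v dt\,\ln|2\sin(t/2)|$. At $M=1$ TeV, $p=0.698$ and the four terms are $-2.221$, $-1.383$, $0.278$ and $0.124$, so that $\G=0.041$.

\end{document}
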